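\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\Gamma}
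\newcommand{\La}{\Lambda}
\newcommand{\Fi}{F_\infty}

\begin{document}

\title[Mordell's conjecture over $\Z_p$-extensions]
{Mordell's conjecture over $\Z_p$-extensions and\\ modular curves of $\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a geometric criterion for a curve over a global function field of characteristic $p$ to have only finitely many points in the union of all $\Z_p$-extensions of that field. Nothing is assumed about Mordell--Weil groups. We verify the criterion for every modular curve of $\cD$-elliptic sheaves whose discriminant has degree at least $300$, for general curves of genus at least $36(p+1)^2$, and for suitable \'etale coverings of every non-isotrivial curve of genus at least $2$. As an application, we obtain curves which violate the Hasse principle at every layer of an infinite tower.
\end{abstract}

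\maketitle

\section{Introduction}

This paper is about rational points over infinite extensions of global function fields, on curves in general and on the function field analogues of Shimura curves in particular. We fix some notation before stating the results.

Let $\F_q$ be a finite field of characteristic $p$. Put $A=\F_q[T]$ and $F=\F_q(T)$, and let $\infty$ be the pole of $T$. Let $D$ be a quaternion division algebra over $F$ which splits at $\infty$, let $R$ be its set of ramified places, and let $\fr\in A$ be its discriminant. We write $X^\cD$ for the modular curve of $\cD$-elliptic sheaves \cite{LRS}, regarded as a curve over $F$. Papikian \cite{Pap} determined the local fields over which $X^\cD$ has points. He deduced that $X^\cD$ violates the Hasse principle over infinitely many quadratic extensions of $F$ when $\deg(\fr)\geq 20$. The global input in his argument is the finiteness of the set of quadratic points. It comes from the Mordell--Lang theorem, and is confined to points of bounded degree.

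For points of unbounded degree, the basic question is whether a curve of genus at least $2$ has finitely many points over a $\Z_p$-extension. For cyclotomic $\Z_p$-extensions of number fields this question goes back to Mazur \cite{Mazur} and to Zarhin and Parshin \cite{ZP}. The usual approach is to prove that the Mordell--Weil group of the Jacobian stays finitely generated in the tower; cf.\ \cite{Ray}. One cannot expect to reach all towers in this way, because root numbers predict unbounded ranks in anticyclotomic ones. Over function fields, the question is answered for the constant $\Z_p$-extension by Samuel's theorem \cite{Samuel}, and unramified abelian extensions are treated in the recent preprint \cite{Unr}. But a global function field of characteristic $p$ also has uncountably many wildly ramified $\Z_p$-extensions \cite{GK,KW}. These are the extensions which we are after.

\vspace{0.1in}

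Our main result is the following (Theorem \ref{thmMain}).

\begin{quote}
\textit{Suppose $\deg(\fr)\geq 300$. Let $K$ be any finite extension of $F$, and let $d\leq \deg(\fr)/10$. Then $X^\cD(L)$ is finite for every $\Z_p^d$-extension $L$ of $K$. In fact, the union of all these sets $X^\cD(L)$ is finite.}
\end{quote}

\noindent There is no restriction on $q$ or on the ramification of $L$. Some restriction on the Galois group is needed, since $X^\cD$ has infinitely many CM points over the maximal abelian extension of a suitable quadratic field. We know of no earlier example of a curve which has finitely many points over every $\Z_p$-extension of every finite extension of its ground field.

The theorem comes from a criterion which applies to arbitrary curves (Theorem \ref{thmCrit}). With it we prove the same finiteness for $\Z_p$-extensions in two more cases: for suitable \'etale coverings of every non-isotrivial curve of genus at least $2$ (Theorem \ref{thmCover}), and for general curves of genus at least $36(p+1)^2$ (Theorem \ref{thmGeneral}). In $\S$\ref{SecHP} we combine the main result with the local results of \cite{Pap}. This gives ramified $\Z_p$-towers over each of whose layers $X^\cD$ violates the Hasse principle (Theorem \ref{thmHP}).

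The idea of the criterion is as follows. In characteristic $p$, the last step of a layer of a $\Z_p$-tower accounts for a fixed proportion of its discriminant. Hence a point generating that layer is very close, at the ramified places, to one of its conjugates. This bounds the discriminant by a multiple of the height, and the multiple depends on the nef cone of $X\times X$. In the other direction, the method of Szpiro, Vojta and Kim \cite{Szpiro,Vojta,Kim} bounds the height by a multiple of the discriminant. If the product of the two multiples is less than $1$, the height is bounded. For $X^\cD$, the uniformization at $\infty$ controls the second multiple ($\S$\ref{SecInf}), and the fibres at many places of good reduction together control the first ($\S$\ref{SecGood}).

We do not settle the question for all non-isotrivial curves. In particular, the criterion is never satisfied by a hyperelliptic curve.

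\section{Preliminaries}

In this section we define the two invariants which enter the criterion, and we list the facts about $X^\cD$ that will be needed.

\subsection{Notation}
A \textit{curve} over a field is smooth, projective and geometrically connected, unless it is given as a subvariety of a surface. Throughout, $K$ is a global function field containing $\F_q$. A curve over $K$ is \textit{isotrivial} if over $\bar K$ it is isomorphic to a curve defined over $\bar\F_q$. For a finite extension $L/K$, let $C_L$ be the regular projective model of $L$. Degrees of divisors on $C_L$ are always taken over $\F_q$. Put
$$
\delta(L)=\frac{\deg \Omega^1_{C_L/\F_q}}{[L:K]}.
$$

\begin{defn}
Let $G$ be a finite abelian group, and let $G'$ be its prime-to-$p$ part. The \textit{width} of $G$ is $\# G[p]\cdot \# G'$. The width of an abelian extension of fields is the supremum of the widths of the Galois groups of its finite subextensions.

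Let $N\geq 1$ be an integer. A curve $X$ over $K$ has \textit{property} $(M_N)$ if, for every finite extension $K'/K$, there are only finitely many $P\in X(\bar K)$ such that $K'(P)/K'$ is abelian of width at most $N$.
\end{defn}

The width does not increase on passing to a subgroup or a quotient. Hence $(M_N)$ is not affected by a finite extension of $K$. A $\Z_p^d$-extension has width $p^d$. Thus, if $p^d\leq N$, a curve with property $(M_N)$ has finitely many points in the union of all $\Z_p^d$-extensions of any given $K'$.

\subsection{Heights}
Let $V$ be a projective variety over $K$, and let $\cL$ be a line bundle on $V$. Extend $(V,\cL)$ to a projective model over $C_K$. A point $P\in V(L)$ extends to a morphism from $C_L$ to the model, and its height is $h_\cL(P)=\deg(P^\ast\cL)/[L:K]$. This function on $V(\bar K)$ is Galois invariant. Up to bounded functions, it is independent of the model, additive in $\cL$, and functorial. It is bounded below if $\cL$ is ample. See \cite[Ch.~3--4]{Lang}. For a curve $X$ of genus $g\geq 2$ with canonical bundle $\omega_X$, we put
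$$
h=h_{\omega_X}/(2g-2).
$$

\subsection{The cotangent bundle}
Let $k\supset\F_q$ be a field with $[k:k^p]=p$, such as a global function field or one of its completions. Let $X$ be a curve of genus $g\geq 2$ over $k$. The sheaf $\cE_X:=\Omega^1_{X/\F_q}$ is locally free of rank $2$. A choice of $\theta\in k-k^p$ gives an exact sequence
\begin{equation}\label{eqKS}
0\to \cO_X\xrightarrow{\ d\theta\ }\cE_X\to \omega_X\to 0,
\end{equation}
whose class $\kappa_X\in H^1(X,\omega_X^{-1})$ is the Kodaira--Spencer class.

\begin{defn}
Let
$$
\mu(X)=\inf\ \frac{\deg\cN}{\deg \varphi},
$$
where $\varphi$ runs over the finite morphisms from curves over $\bar k$ to $X_{\bar k}$, and $\cN$ runs over the invertible quotients of $\varphi^\ast\cE_X$.
\end{defn}

Let $\xi$ be the tautological class on the ruled surface $\P(\cE_X)$ of invertible quotients, and let $f$ be the class of a geometric fibre. By definition, $\mu(X)$ is the largest real number for which $\xi-\mu(X)f$ is nef. Since $\xi-tf$ is ample for $t\ll 0$, it is ample for all $t<\mu(X)$. The bundle $\cE_X$ is compatible with finite separable extensions of $k$ and with the passage from a global field to a completion, so these operations preserve $\mu(X)$. An isotrivial curve becomes constant over a finite separable extension, so it has $\mu(X)\leq 0$.

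The next lemma is essentially contained in \cite{Szpiro}. We write $\Fr$ for the absolute Frobenius of $X_{\bar k}$.

\begin{lem}\label{lemKS}
If \eqref{eqKS} splits, then $X$ descends to $k^p$. If \eqref{eqKS} does not split, then $\mu(X)>0$, and one of the following holds over $\bar k$:
\begin{enumerate}
\item The pullback of $\cE_X$ under every finite morphism of curves is semistable.
\item For some $e\geq 0$ the bundle $\Fr^{e\ast}\cE_X$ is unstable. If $\cM$ is its destabilizing line subbundle, then the map $\cM\to \omega_X^{p^e}$ is non-zero and has a non-empty divisor of zeros.
\end{enumerate}
\end{lem}
\begin{proof}
A splitting is a derivation $\partial$ of $\cO_X$ extending $d/d\theta$. Then $\partial^p$ is a $k$-linear derivation, so it vanishes, as $g\geq 2$. By Cartier descent, the kernel of $\partial$ is the structure sheaf of a model of $X$ over $k^p$.

Assume that $\kappa_X\neq 0$. Separable pullback preserves semistability. Hence, if all Frobenius pullbacks of $\cE_X$ are semistable, then (1) holds and $\mu(X)\geq g-1$. Otherwise we have $\cM\subset \Fr^{e\ast}\cE_X$ of degree greater than $p^e(g-1)$, and $\cM\to\omega_X^{p^e}$ is non-zero because $\deg\cM>0$. If this map had no zeros, we would have $\Fr^{e\ast}\kappa_X=0$. But for $j\geq 1$ the kernel of
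$$
\Fr^\ast: H^1(\omega_X^{-j})\to H^1(\omega_X^{-pj})
$$
is a quotient of $H^0(\omega_X^{-j}\otimes (\Fr_\ast\cO_X/\cO_X))$, and the exterior derivative embeds this space into $H^0(\omega_X^{1-pj})=0$. So (2) holds. In this case $\Fr^{e\ast}\cE_X$ is an extension of two line bundles of positive degree, whence $\mu(X)>0$.
\end{proof}

\subsection{Correspondences}
Let $X$ be a curve of genus $g\geq 2$ over an algebraically closed field. On $X\times X$, let $\Delta$ be the diagonal and let $f_1,f_2$ be the classes of the fibres of the two projections. For a divisor $Z$ put $d_i(Z)=Z\cdot f_i$, and let $Z^t$ be its transpose. The symmetric bilinear form
\begin{equation}\label{eqForm}
\langle Z,Z'\rangle=d_1(Z)d_2(Z')+d_2(Z)d_1(Z')-Z\cdot Z'
\end{equation}
is positive semidefinite by the Castelnuovo--Severi inequality. By the Lefschetz formula it is the trace of $Z\circ (Z')^t$ on $H^1(X,\Q_\ell)$, where $\ell\neq p$.

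\begin{defn}
Let
$$
\alpha(X)=\sup\ \frac{Z\cdot\Delta}{d_1(Z)+d_2(Z)},
$$
where $Z$ runs over the irreducible curves in $X\times X$. For a curve over an arbitrary field, $\alpha$ is computed over the algebraic closure.
\end{defn}

Taking $Z$ to be a fibre shows that $\alpha(X)\geq 1$. The class $b(f_1+f_2)-\Delta$ is nef for $b=\alpha(X)$, and ample for $b>\alpha(X)$. See \cite{FM} for the literature on such classes.

\begin{lem}\label{lemAlpha}
If the function field of $X$ is generated by functions of degree at most $b$, then $\alpha(X)\leq b$.
\end{lem}
\begin{proof}
Since $\Delta\cdot\Delta<0$, we may assume $Z\neq\Delta$. Then for one of the generators $x$ the divisor $W=(x\times x)^\ast\Delta_{\P^1}$ does not contain $Z$. The class of $W$ is $\deg(x)(f_1+f_2)$, and $W-\Delta$ is effective. The claim follows from $Z\cdot (W-\Delta)\geq 0$.
\end{proof}

\subsection{Modular curves of $\cD$-elliptic sheaves}\label{ssXD}
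For a place $x$ of $F$, let $q_x$ be the cardinality of its residue field. Let $\Odd(R)$ be $1$ if every place in $R$ has odd degree, and $0$ otherwise. Put
$$
\nu=\frac{1}{q^2-1}\prod_{x\in R}(q_x-1).
$$
The curve $X^\cD$ has good reduction outside $R\cup\infty$, and its genus $g$ is given by
\begin{equation}\label{eqGenus}
g-1=\nu-\frac{q}{q+1}\,2^{\# R-1}\Odd(R);
\end{equation}
see \cite[Thm.~2.3, Cor.~5.4]{Pap}.

Let $\La$ be a maximal $A$-order in $D$, and let $\G=\La^\times/\F_q^\times\subset\PGL_2(\Fi)$. Let $\Omega$ be the Drinfeld half-plane over $\Fi$, and let $\cT$ be the Bruhat--Tits tree. Over $\Fi$ we have $X^\cD\cong\G\backslash\Omega$. The group $\G$ acts on $\cT$ without inversion and with trivial edge stabilizers. The graph $\G\backslash\cT$ has
\begin{equation}\label{eqVert}
V_1=2^{\# R-1}\Odd(R)\quad\text{and}\quad V_{q+1}=\frac{2g-2+V_1}{q-1}
\end{equation}
vertices of degree $1$ and $q+1$ respectively, and no others. For all this see \cite[$\S$5]{Pap}, especially Proposition 5.2 and Theorem 5.5.

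Let $o\notin R\cup\infty$, and let $\wp_o\in A$ be the corresponding monic prime. The Hecke correspondences $T_o$ and $S_o$ are attached to the double cosets of $\mathrm{diag}(1,\wp_o)$ and $\mathrm{diag}(1,\wp_o^2)$ in $\GL_2(F_o)$. They are symmetric effective divisors on $X^\cD\times X^\cD$, with $d_i(T_o)=q_o+1$ and $d_i(S_o)=q_o^2+q_o$, and
\begin{equation}\label{eqHecke}
T_o\circ T_o=S_o+(q_o+1)\Delta.
\end{equation}
Analytically, $S_o$ is the image of the graphs $\{(z,\gamma z)\}$, where $\gamma\in\La-\wp_o\La$ has reduced norm in $\F_q^\times\wp_o^2$. Let $\phi_o$ be the Frobenius at $o$ acting on $H^1(X^\cD_{\bar F},\Q_\ell)$. The description of this cohomology group in \cite[$\S$14]{LRS} gives the Eichler--Shimura relation between $\phi_o$ and $T_o$. We need only its square:
\begin{equation}\label{eqES}
(\phi_o+q_o\phi_o^{-1})^2=T_o^2\quad\text{on } H^1(X^\cD_{\bar F},\Q_\ell).
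\end{equation}

\section{Abelian extensions of bounded width}

\begin{thm}\label{thmCrit}
Let $X$ be a curve of genus at least $2$ over $K$, and let $N\geq 1$. If
$$
\mu(X)\geq 6N\alpha(X),
$$
then $X$ has property $(M_N)$.
\end{thm}

\begin{rem}\label{remHyp}
We always have $\mu(X)\leq g-1$, because a nef class has non-negative square. If $X$ is hyperelliptic, the graph of the involution shows that $\alpha(X)\geq g+1$, so the theorem does not apply. On the other hand, by Lemma \ref{lemAlpha} a smooth plane curve has $\alpha(X)=O(\sqrt g)$.
\end{rem}

The proof rests on three lemmas. In the first two, $\cX\to C_K$ is a regular projective model of $X$, which is a smooth surface over $\F_q$. The implied constants do not depend on the point or on its field of definition. The first lemma is the argument of \cite{Szpiro,Vojta,Kim}, stated in terms of $\mu(X)$.

\begin{lem}\label{lemUpper}
Let $t<\mu(X)$ be rational. If $P\in X(\bar K)$ and $L$ is a finite separable extension of $K(P)$, then
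$$
t\,h(P)\leq \delta(L)+O(1).
$$
\end{lem}
\begin{proof}
Let $\iota:C_L\to\cX$ be the morphism given by $P$. The morphism $\Spec(K(P))\to X$ is a closed immersion and $L/K(P)$ is separable, so the map $\iota^\ast\Omega^1_{\cX/\F_q}\to\Omega^1_{C_L/\F_q}$ is non-zero. Its image $\cN$ is a line bundle of degree at most $[L:K]\delta(L)$. The quotient $\cN$ defines a point $\tilde P\in\P(\cE_X)(L)$ above $P$. Using the model $\P(\Omega^1_{\cX/\F_q})$, we get
$$
h_\xi(\tilde P)=\deg(\cN)/[L:K]\leq\delta(L).
$$
Since $\xi-tf$ is ample, $h_\xi(\tilde P)-t\,h(P)$ is bounded below.
\end{proof}

\begin{lem}\label{lemLower}
Let $b>\alpha(X)$ be rational. Let $L'/K$ be finite, and let $P\in X(\bar K)$ be such that $L=L'(P)$ is Galois over $L'$. Then
$$
\delta(L)-\delta(L')\leq ([L:L']-1)\bigl(2b\,h(P)+O(1)\bigr).
$$
\end{lem}
\begin{proof}
The blow-up of $\cX\times_{C_K}\cX$ along its diagonal, together with the exceptional divisor, is a model of $(X\times X,\Delta)$. We use it to define $h_\Delta$. Let $\iota:C_L\to\cX$ be as before, and let $\sigma\neq 1$ be in $\Gal(L/L')$. Then $P^\sigma\neq P$, so $(\iota,\iota\sigma)$ lifts to the blow-up. The pullback of the exceptional divisor is the subscheme of $C_L$ on which $\iota=\iota\sigma$. This subscheme contains the fixed scheme $\Fix(\sigma)$. Since $b(f_1+f_2)-\Delta$ is ample, we obtain
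$$
\frac{\deg\Fix(\sigma)}{[L:K]}\leq h_\Delta(P,P^\sigma)\leq b\bigl(h(P)+h(P^\sigma)\bigr)+O(1)=2b\,h(P)+O(1).
$$
The different of $L/L'$ is $\sum_{\sigma\neq1}\Fix(\sigma)$; see \cite[Ch.~IV, Prop.~4]{Serre}. The lemma now follows from the Riemann--Hurwitz formula.
\end{proof}

The third lemma expresses the well-known exponential growth of conductors in characteristic $p$; cf.\ \cite{GK,KW}. It has no analogue over number fields.

\begin{lem}\label{lemCond}
Let $K'/K$ be finite, and let $L/K'$ be a finite abelian extension of width at most $N$, with conductor $\ff$.
\begin{enumerate}
\item There is a field $K'\subset L'\subset L$ such that $[L:L']\leq N$ and
$$
\delta(L)-\delta(K')\leq 3\bigl(\delta(L)-\delta(L')\bigr).
$$
\item We have $\deg\ff\leq 2[K':K]\bigl(\delta(L)-\delta(K')\bigr)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G=\Gal(L/K')$, and let $\ff(\chi)=\sum_v c_v(\chi)v$ be the conductor of a character $\chi$ of $G$. By the conductor-discriminant formula,
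\begin{equation}\label{eqCD}
[K':K]\bigl(\delta(L)-\delta(K')\bigr)=\frac{1}{\# G}\sum_\chi\deg\ff(\chi).
\end{equation}
If $v$ ramifies in $L$, the characters for which $c_v(\chi)$ is not maximal form a proper subgroup. Thus at least half of the characters attain the maximum, and (2) follows.

Let $m$ be the order of the prime-to-$p$ part of $G$, and let $L'$ be the fixed field of $G[pm]$. Then $[L:L']$ is the width of $G$. The map $\chi\mapsto\chi^{pm}$ is a homomorphism from the character group of $G$ onto that of $\Gal(L'/K')$. We claim that
\begin{equation}\label{eqLocal}
c_v(\chi^{pm})\leq \tfrac23\, c_v(\chi)\quad\text{for all }v\text{ and }\chi.
\end{equation}
Let $\psi=\chi^m$ and $c=c_v(\psi)$, so that $c\leq c_v(\chi)$. Regard $\psi$ as a character of the local units at $v$, with their usual filtration $U^{(j)}$. Its order is a power of $p$, so it is trivial on the roots of unity. In characteristic $p$ we have $(U^{(j)})^p\subset U^{(pj)}$. Hence $\psi^p$ is unramified if $c\leq p$. If $c\geq p+1$, then
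$$
c_v(\psi^p)\leq\Bigl\lceil \frac cp\Bigr\rceil\leq\frac{c+p-1}{p}\leq\frac{2c}{p+1}\leq \frac{2c}{3}.
$$
This proves \eqref{eqLocal}. Applying \eqref{eqCD} to $L$ and to $L'$, we get $\delta(L')-\delta(K')\leq\frac23(\delta(L)-\delta(K'))$, which is (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCrit}]
Fix a finite extension $K'/K$, and let $P$ be a point such that $K'(P)/K'$ is abelian of width at most $N$.

We first dispose of inseparability. Let $K_0$ be the separable closure of $K$ in $K'$, and let $L=K_0(P)$. Then $L/K(P)$ is separable. If $p^e$ is the inseparable degree of $L/K$, then $L$ is a separable extension of $K_e:=K_0^{1/p^e}$, and $K_e\subset K'$. Since $K'/K_e$ is purely inseparable and $LK'=K'(P)$, the extension $L/K_e$ is abelian, with the same group as $K'(P)/K'$. There are finitely many possibilities for $e$. Replacing $K'$ by $K_e$, we may therefore assume that $L=K'(P)$ is separable over $K(P)$.

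By the hypothesis, there are rational numbers $t<\mu(X)$ and $b>\alpha(X)$ with $t>6(N-1)b$. Let $L'$ be as in Lemma \ref{lemCond}. Since $L=L'(P)$ and $h$ is bounded below, the three lemmas give
$$
t\,h(P)\leq\delta(L)+O(1)\leq 3\bigl(\delta(L)-\delta(L')\bigr)+O(1)\leq 6(N-1)b\,h(P)+O(1).
$$
Hence $h(P)$ is bounded, and so is $\delta(L)$. By Lemma \ref{lemCond}(2), the conductor of $L/K'$ has bounded degree, so it divides a fixed effective divisor. By class field theory, all the fields $L$ then lie in a single finite extension $\tilde K$ of $K\bar\F_q$. The curve $X$ is not isotrivial, because $\mu(X)>0$. By Samuel's theorem \cite{Samuel}, a non-isotrivial curve of genus at least $2$ has finitely many points over a function field in one variable over $\bar\F_q$. Thus $X(\tilde K)$ is finite.
\end{proof}

\section{\'Etale coverings and general curves}

\begin{thm}\label{thmCover}
Let $X$ be a non-isotrivial curve of genus $g\geq 2$ over $K$, with Jacobian $J$, and let $N\geq 1$. For every sufficiently large integer $n$ prime to $p$, the following hold.
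\begin{enumerate}
\item The \'etale covering of $X$ induced by multiplication by $n$ on $J$, which is defined over a finite extension of $K$, has property $(M_N)$.
\item Let $L$ be an abelian extension of width at most $N$ of a finite extension of $K$, and let $x\in X(L)$. Then there are only finitely many $y\in X(L)$ with $y-x\in nJ(L)$.
\end{enumerate}
\end{thm}
\begin{proof}
The curve $X$ does not descend to $K^{p^e}$ for every $e$, since otherwise its moduli point would be defined over a finite field. Replace $K$ by the smallest $K^{p^e}$ to which $X$ descends. Then $\mu(X)>0$ by Lemma \ref{lemKS}. After a finite separable extension we may also assume that there is a point $x_0\in X(K)$. It suffices to prove the theorem after these changes of ground field.

Embed $X$ into $J$ by means of $x_0$, and let $Y=[n]^{-1}(X)$. This is a geometrically connected \'etale covering of $X$ of degree $n^{2g}$. Since $\cE_Y$ is the pullback of $\cE_X$, we have $\mu(Y)\geq n^{2g}\mu(X)$. Let $\cL$ be a very ample line bundle on $J$. As $[n]^\ast\cL$ is numerically equivalent to $\cL^{n^2}$, Lemma \ref{lemAlpha} gives
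$$
\alpha(Y)\leq\deg(\cL|_Y)=n^{2g-2}\deg(\cL|_X).
$$
So Theorem \ref{thmCrit} applies to $Y$ for large $n$. This proves (1).

For (2), suppose $L$ is abelian of width at most $N$ over $K'$. Choose $u\in J(\bar K)$ with $nu=x-x_0$, and put $K''=K'(u)$. If $y-x=nz$ with $z\in J(L)$, then $z+u$ is a point of $Y(LK'')$ lying above $y$. The extension $LK''/K''$ is abelian of width at most $N$, so $Y(LK'')$ is finite by (1).
\end{proof}

Let $T\cM_g$ be the tangent bundle of the moduli stack of curves of genus $g$ over $\F_p$. It is irreducible \cite{DM}, and it classifies pairs $(X,\kappa)$ with $\kappa\in H^1(X,\omega_X^{-1})$. A curve $X$ over $K$ gives a $K$-point $(X,\kappa_X)$ of $T\cM_g$.

\begin{thm}\label{thmGeneral}
If $g\geq 36(N+1)^2$, then there is a dense open substack $U\subset T\cM_g$ such that every curve $X$ over a global function field of characteristic $p$ with $(X,\kappa_X)\in U$ has property $(M_N)$.
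\end{thm}
\begin{proof}
The hypothesis implies $g-1>6N(\sqrt g+5)$. Choose rational numbers $t<g-1$ and $b>\sqrt g+5$ with $t\geq 6Nb$. For a pair $(X,\kappa)$, let $\cE_\kappa$ be the extension of $\omega_X$ by $\cO_X$ with class $\kappa$. Let $U$ be the locus where $\xi-tf$ is ample on $\P(\cE_\kappa)$ and $b(f_1+f_2)-\Delta$ is ample on $X\times X$. This locus is open, and Theorem \ref{thmCrit} applies to $X$ whenever $(X,\kappa_X)\in U$. It remains to produce one point of $U$ over $\bar\F_p$.

Let $m$ be the even integer with $\sqrt g\leq m<\sqrt g+2$; note that $m\geq 12$. We can write
$$
g=r(m-1)+j_1+j_2\quad\text{with}\quad \tfrac m2-1\leq j_1,j_2\leq m-1,
$$
and then $1\leq r\leq m$. The points
$$
(0,-1),\quad (j_1+1,0),\quad (m,1),\quad (m,r),\quad (j_2+1,r+1),\quad (0,r+2),
$$
joined in this order, bound a convex polygon with exactly $g$ interior lattice points. A general hyperplane section $X$ of the associated projective toric surface is a smooth curve of genus $g$; see \cite[$\S\S$2.2, 10.5]{CLS}. The two coordinates of the torus generate the function field of $X$, and their degrees are at most $m+3$. By Lemma \ref{lemAlpha}, $\alpha(X)\leq m+3<b$.

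By Remark \ref{remHyp}, $X$ is not hyperelliptic, so it has a reduced effective canonical divisor. Write this divisor as $E_1+E_2$, with $E_1$ and $E_2$ effective of degree $g-1$. Since $E_1$ and $E_2$ are disjoint, there is an exact sequence
$$
0\to\cO_X\to\cO_X(E_1)\oplus\cO_X(E_2)\to\omega_X\to 0.
$$
If $\kappa$ is its class, then $\xi-tf$ is ample on $\P(\cE_\kappa)$, because $t<g-1$. Hence $(X,\kappa)\in U$.
\end{proof}

\section{The place at infinity}\label{SecInf}

From now on $X=X^\cD$, and we use the notation of $\S$\ref{ssXD}. We assume that $g\geq 2$.

\begin{thm}\label{thmMu}
We have $\mu(X^\cD)\geq 2g-2-\nu\geq \nu-2^{\# R}$.
\end{thm}

\begin{rem}
If $\Odd(R)=0$, the theorem says that $\mu(X^\cD)$ takes its largest possible value $g-1$. By Lemma \ref{lemUpper}, Vojta's height inequality with constant $2+\varepsilon$ \cite{Vojta} then holds for all algebraic points of $X^\cD$.
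\end{rem}

Put $k=\Fi$. We may compute $\mu(X)$ over $k$. Let $\G_0\subset\G$ be a torsion-free normal subgroup of finite index $m$, and let $Y$ be the curve $\G_0\backslash\Omega$ over $k$. It is a Galois covering $\pi:Y\to X_k$ of degree $m$. The group $\G_0$ acts freely on $\cT$. Hence $Y$ has a regular semistable model with rational components and with dual graph $\G_0\backslash\cT$; cf.\ \cite[$\S$2.5]{Pap}. Every vertex of this graph has degree $q+1\geq3$, so the model is stable. The graph has $m(V_1+(q+1)V_{q+1})/2$ non-oriented edges. By \eqref{eqGenus} and \eqref{eqVert}, the genus $g_Y$ of $Y$ therefore satisfies
\begin{equation}\label{eqgY}
g_Y-1=\frac{q-1}{q+1}\cdot\frac{m(V_1+(q+1)V_{q+1})}{2}=m\Bigl(g-1+\frac{q}{q+1}V_1\Bigr)=m\nu.
\end{equation}

\begin{lem}\label{lemSS}
The pullback of $\cE_Y$ under every finite morphism of curves over $\bar k$ is semistable.
\end{lem}
\begin{proof}
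Suppose that $Y$ descends to a curve $Y_0$ over $k^p$. The curves $Y$ and $Y_0$ have the same $\ell$-adic cohomology as Galois modules, so $Y_0$ has stable reduction \cite[Thm.~2.4]{DM}. The extension $k/k^p$ has ramification index $p$. Hence every node of the stable model of $Y$ has thickness divisible by $p$. But this model is regular and its special fibre has nodes, which is a contradiction. By Lemma \ref{lemKS}, the sequence \eqref{eqKS} for $Y$ does not split.

It remains to exclude case (2) of Lemma \ref{lemKS}. Suppose that it occurs, and let $E\neq 0$ be the divisor of zeros of $\cM\to\omega_Y^{p^e}$. For $\gamma\in D^\times$, the group $\G_\gamma=\G_0\cap\gamma^{-1}\G_0\gamma$ has finite index in $\G_0$ and in $\gamma^{-1}\G_0\gamma$. The maps $z\mapsto z$ and $z\mapsto\gamma z$ induce finite \'etale $k$-morphisms
$$
u,\ u_\gamma:\ \G_\gamma\backslash\Omega\to Y.
$$
Both morphisms pull back the sequence \eqref{eqKS} for $Y$ to the sequence \eqref{eqKS} for $\G_\gamma\backslash\Omega$. An unstable bundle of rank $2$ has only one destabilizing line subbundle. Hence $u^\ast\cM=u_\gamma^\ast\cM$, and $u^\ast E=u_\gamma^\ast E$.

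It follows that the preimage $\tilde E$ of the support of $E$ in $\Omega(\bar k)$ is stable under $D^\times$. The set $\tilde E$ is non-empty, and it is discrete because $\Omega\to Y$ is a local isomorphism. Let $z\in\tilde E$. The stabilizer of $z$ in $\GL_2(k)$ is closed and has empty interior, whereas $D^\times$ is dense in $\GL_2(k)$. So there are $\gamma\in D^\times$ arbitrarily close to $1$ with $\gamma z\neq z$. This contradicts the discreteness of $\tilde E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMu}]
The ratio in the definition of $\mu(X)$ does not change under a further pullback. So it is enough to consider morphisms of the form $\pi\varphi$, with $\varphi:Y'\to Y_{\bar k}$ finite. Let $\cN$ be an invertible quotient of $\varphi^\ast\pi^\ast\cE_X$, and let $\cN'$ be the kernel. Since $\pi$ is separable, $\cN'$ embeds into $\varphi^\ast\cE_Y$. By Lemma \ref{lemSS} and \eqref{eqgY},
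$$
\deg\cN'\leq(g_Y-1)\deg\varphi=\nu\deg(\pi\varphi).
$$
Hence $\deg\cN\geq(2g-2-\nu)\deg(\pi\varphi)$. The second inequality of the theorem follows from \eqref{eqGenus}.
\end{proof}

\section{Places of good reduction}\label{SecGood}

\begin{thm}\label{thmAlpha}
Let $s$ be a power of $q$. Suppose there are $M\geq1$ places $o\notin R\cup\infty$ with $q_o=s$. Then
$$
\alpha(X^\cD)\leq\frac{13g}{\sqrt M}+6s\sqrt g.
$$
\end{thm}

\begin{rem}
For fixed $q$, the choice $s\approx g^{1/3}$ gives $\alpha(X^\cD)\leq g^{5/6+o(1)}$. Lemma \ref{lemAlpha} cannot give such a bound, because the gonality of $X^\cD$ is $g^{1-o(1)}$; cf.\ \cite[Prop.~7.8]{Pap}. Over $\mathbb C$, Hwang and To \cite{HT} bound intersections with the diagonal in terms of the hyperbolic injectivity radius. Here we use graphs of Frobenius instead. The numerical fact behind the proof is the one which gives modular curves many points over fields of square order \cite{Ihara}. We exploit it by summing \eqref{eqHecke} over many places, as in the amplification method \cite{IS}.
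\end{rem}

\begin{proof}[Proof of Theorem \ref{thmAlpha}]
Let $Z$ be an irreducible curve in $(X\times X)_{\bar F}$, and put $d=d_1(Z)+d_2(Z)$. The required bound is clear if $Z$ is a fibre, so assume that it is not. Then $d\geq 2$, and $Z$ has positive genus. The adjunction formula gives $Z\cdot Z\geq-(2g-2)d$, and therefore
\begin{equation}\label{eqZZ}
\langle Z,Z\rangle\leq \tfrac12d^2+(2g-2)d\leq g\,d^2.
\end{equation}

Let $o$ be one of the $M$ places, and extend it to $\bar F$. Let $X_o$ be the geometric fibre of $X$ at $o$. The curve $Z$ specializes to an effective divisor $Z_o$ on $X_o\times X_o$, with the same $d_1$ and $d_2$ and the same action on $H^1$. Let $\Phi\subset X_o\times X_o$ be the graph of the Frobenius endomorphism of degree $s^2$. The curves $\Phi$ and $\Phi^t$ are distinct and irreducible. Each has self-intersection $-s^2(2g-2)$ and $d_1+d_2=s^2+1$. The sum of their multiplicities in $Z_o$ is at most $d/(s^2+1)$. Hence
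\begin{equation}\label{eqPos}
Z_o\cdot(\Phi+\Phi^t)\geq-(2g-2)d.
\end{equation}
By \eqref{eqES} and \eqref{eqHecke}, the correspondence $\Phi+\Phi^t$ acts on $H^1$ as
$$
\phi_o^2+s^2\phi_o^{-2}=T_o^2-2s=S_o-(s-1).
$$
So, by \eqref{eqForm}, the left side of \eqref{eqPos} can be computed on the generic fibre. It is equal to
$$
(s^2+1)d-\langle Z,S_o\rangle+(s-1)\langle Z,\Delta\rangle.
$$
Let $S=\sum_o S_o$, the sum being over the $M$ places. Averaging \eqref{eqPos} over these places, and using $Z\cdot\Delta=d-\langle Z,\Delta\rangle$, we get
\begin{equation}\label{eqAvg}
Z\cdot\Delta\leq\Bigl(s+2+\frac{2g}{s-1}\Bigr)d+\frac{|\langle Z,S\rangle|}{M(s-1)}.
\end{equation}

Next we estimate $\langle S,S\rangle$. By \eqref{eqES} and Weil's theorem, the eigenvalues of $T_o^2$ lie in $[0,4s]$. The eigenvalues of $S_o$ therefore lie in $[-3s,3s]$, and
$$
\langle S_o,S_o\rangle\leq 18gs^2.
$$
Let $o'\neq o$ be another of the $M$ places. We claim that $S_o$ and $S_{o'}$ have no common component. Let $\gamma,\gamma'\in\La$ be elements occurring in the analytic descriptions of $S_o$ and $S_{o'}$. At $o$, the element $\gamma'$ is a unit, while $\gamma$ has elementary divisors $1$ and $\wp_o^2$. Thus $\gamma^{-1}\gamma'$ is not a scalar, and $\gamma z=\gamma'z$ for at most two $z\in\Omega$. There are countably many pairs $(\gamma,\gamma')$, but a common component would give uncountably many such $z$. This proves the claim. Consequently $S_o\cdot S_{o'}\geq0$, that is,
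$$
\langle S_o,S_{o'}\rangle\leq 2(s^2+s)^2.
$$
Summing these estimates gives
$$
\langle S,S\rangle\leq 18Mgs^2+2M^2s^2(s+1)^2.
$$

Now apply the Cauchy--Schwarz inequality and \eqref{eqZZ} to the last term of \eqref{eqAvg}. Since $s/(s-1)\leq 2$, we obtain
$$
\frac{Z\cdot\Delta}{d}\leq s+2+\frac{4g}{s}+\frac{2\sqrt{18}\,g}{\sqrt M}+2\sqrt2\,(s+1)\sqrt g.
$$
As $M\leq s$, $s\geq 2$ and $g\geq2$, the right side is at most $13g/\sqrt M+6s\sqrt g$.
\end{proof}

\section{Finiteness and the Hasse principle}\label{SecHP}

\begin{thm}\label{thmMain}
Suppose $\deg(\fr)\geq300$ and $N\leq q^{\deg(\fr)/10}$. Then $X^\cD$ has property $(M_N)$. In particular, if $K/F$ is finite and $d\leq\deg(\fr)/10$, then $X^\cD$ has only finitely many points in the union of all $\Z_p^d$-extensions of $K$.
\end{thm}

\begin{rem}
The width cannot be left unrestricted. Let $E/F$ be a separable quadratic extension in which no place of $R\cup\infty$ splits. The points of $X^\cD$ with complex multiplication by $E$ form an infinite set, and they are all defined over the maximal abelian extension of $E$; see \cite[$\S$2]{Qiu}.
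\end{rem}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Put $n=\deg(\fr)$. For each $j$ there are at most $q^j$ finite places of degree at most $j$. So if the places $x_1,x_2,\dots$ of $R$ are listed by increasing degree, then $q_{x_i}\geq\max(i,2)$. Hence
$$
\prod_{x\in R}(1-q_x^{-1})\geq\frac{1}{2\cdot\# R}\quad\text{and}\quad \nu\geq\frac{q^{n-2}}{2n}.
$$
At most three places in $R$ have $q_x<4$, so $2^{\# R}\leq 8q^{n/2}\leq\nu/2$. By \eqref{eqGenus} we have $2\leq g\leq 2\nu$, and by Theorem \ref{thmMu},
$$
\mu(X^\cD)\geq\nu/2.
$$

Let $j=\lceil 3n/10\rceil$ and $s=q^j$. There are at least $s/(2j)$ places of degree $j$, and at most $n/j$ of them lie in $R$. Thus Theorem \ref{thmAlpha} applies with $M\geq s/(4j)\geq q^{3n/10}/(2n)$. It gives
$$
\frac{\alpha(X^\cD)}{\nu}\leq\frac{26}{\sqrt M}+\frac{9s}{\sqrt\nu}\leq\sqrt{2n}\,\bigl(26q^{-3n/20}+9q^{2-n/5}\bigr)\leq35\sqrt{2n}\,q^{-3n/20}.
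$$
For $n\geq300$ we have $420\sqrt{2n}\leq 2^{n/20}$. Therefore
$$
6N\alpha(X^\cD)\leq210\sqrt{2n}\,q^{-n/20}\,\nu\leq\nu/2\leq\mu(X^\cD),
$$
and Theorem \ref{thmCrit} applies. The last assertion follows since $p^d\leq q^{n/10}$.
\end{proof}

Recall that a curve \textit{violates the Hasse principle} over a global field if it has points over all completions of the field, but none over the field itself. For $X^\cD$ and quadratic extensions of $F$, such violations are given by \cite[Thm.~7.9]{Pap}. We can now show that they persist along infinite towers.

\begin{thm}\label{thmHP}
Suppose $\deg(\fr)\geq300$.
\begin{enumerate}
\item There is a finite set $\Sigma$ of quadratic extensions of $F$ with the following property. If $L/F$ is abelian of width at most $q^{\deg(\fr)/10}$ and contains no member of $\Sigma$, then $X^\cD(L)=\emptyset$.
\item There are infinitely many quadratic extensions $K/F$ which admit a ramified $\Z_p$-extension $L/K$ such that $X^\cD$ violates the Hasse principle over every finite layer of $L/K$. If $p$ is odd, then for these $K$ the Hasse principle fails over every finite layer of $KL_0/K$, for every $\Z_p$-extension $L_0$ of $F$.
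\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thmMain}, there are finitely many points $P$ such that $F(P)/F$ is abelian of width at most $q^{\deg(\fr)/10}$. Let $\Sigma$ be the set of quadratic extensions of $F$ contained in these fields $F(P)$. By \cite[Thm.~4.1(3)]{Pap}, if $o\in R$, then $X^\cD$ has no points over any extension of $F_o$ of odd degree. Hence each $F(P)$ has even degree, and so contains a member of $\Sigma$. This proves (1).

By the Weil bound and Hensel's lemma, $X^\cD(F_v)$ is empty for only finitely many places $v$. At every place $v$, the curve $X^\cD$ has points over the unramified quadratic extension of $F_v$; see \cite[Thms.~3.1, 4.1, 5.10]{Pap}. By weak approximation, there are infinitely many separable quadratic extensions $K/F$ in which all places with $X^\cD(F_v)=\emptyset$ are inert. Discard the members of $\Sigma$ and the constant field extension. For each remaining $K$, the curve $X^\cD$ has points over all completions of all finite extensions of $K$.

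If $p$ is odd, let $L=KL_0$. This extension of $F$ has width $2p$, and $L/K$ is ramified if $L_0/F$ is. If $p=2$, then by Artin--Schreier--Witt theory $K$ is the first layer of a $\Z_2$-extension $L$ of $F$. This extension has width $2$, and it is totally ramified at the places which ramify in $K$. In both cases $K$ is the only quadratic extension of $F$ contained in $L$, so $X^\cD(L)=\emptyset$ by (1).
\end{proof}

\end{document}
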